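\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}

\def\ind{\mathrm{Ind}}
\def\esc{\mathrm{Esc}}
\def\sco{\mathrm{sc}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\eps{\varepsilon}

\title{The exact part size for $r$-independent transversals of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices of a graph is $r$-independent if it induces components with at most $r$ vertices. Haxell, Szab\'o and Tardos proved that if a graph of maximum degree $d$ is partitioned into parts of size $d+\lfloor d/r\rfloor$, then it has an $r$-independent transversal. We prove that parts of size $d$ suffice as soon as $r$ exceeds an absolute constant. This is best possible for every $d$. For $r=2$, we bound the homological connectivity of the $2$-independence complex by the fractional strong domination number, and thereby lower the sufficient part size from $\lfloor 3d/2\rfloor$ to $\lceil(1+\sqrt3)d/2\rceil$.
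\end{abstract}

\vspace{.1in}
\hrule

\section{Introduction}

Let $G$ be a graph and $r\geq1$. A set $A\subseteq V(G)$ is {\it $r$-independent} if no component of $G[A]$ has more than $r$ vertices. These sets form the {\it $r$-independence complex} $\ind_r(G)$, which occurs in the study of transversals \cite{ST} and in the homology of braid groups \cite{PS}. Meshulam \cite{M03} proved that $\tilde H_{k-1}(\ind_1(G))=0$ if the strong domination number $\Gamma_0(G)$ exceeds $2k$. Deshpande, Shukla and Singh \cite{DSS} obtained vanishing theorems for $\ind_r(G)$ in terms of distance domination.

A principal use of such theorems is to produce transversals. Given a partition of $V(G)$, a {\it transversal} is a set containing exactly one vertex of each part. Meshulam's bound yields Haxell's theorem \cite{H01} that parts of size $2d$ force an independent transversal in a graph of maximum degree $d$, and Szab\'o and Tardos \cite{ST} showed that $2d$ is optimal. The corresponding problem for larger $r$ goes back to Haxell, Szab\'o and Tardos \cite{HST}.

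\begin{definition}
For $d,r\geq1$, let $p(d,r)$ be the least $p$ such that every graph of maximum degree at most $d$ has an $r$-independent transversal for every partition of its vertex set into parts of size at least $p$.
\end{definition}

\begin{theorem}\cite{HST}\label{thm:HST}
For all $d,r\geq1$, we have $p(d,r)\leq d+\lfloor d/r\rfloor$.
\end{theorem}

Szab\'o and Tardos \cite{ST} strengthened Theorem~\ref{thm:HST} by a topological argument, showing that the components can be taken to be trees, and they established limitations of that method. See \cite{BHS} for graphs with few parts. The lower bound $p(d,r)\geq d$ is known; we recall a construction.

\begin{example}\label{ex:tree}
Let $d\geq2$. Start with one part of $d-1$ vertices at level $0$. For each vertex $v$ at a level $i<r$, create a part of $d-1$ vertices at level $i+1$ and join all of them to $v$. The maximum degree is at most $d$, and every transversal contains a path on $r+1$ vertices.
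\end{example}

Thus $p(d,r)=d$ for $r>d$, whereas for fixed $r$ the two bounds differ by a term linear in $d$. To the best of our knowledge, the limit of $p(d,r)/d$ has not been determined for any fixed $r\geq2$. Our main result determines $p(d,r)$ exactly for all but finitely many $r$, simultaneously for all $d$.

\begin{theorem}\label{thm:main}
There is an absolute constant $r_0$ such that $p(d,r)=d$ for all $d\geq1$ and all $r\geq r_0$.
\end{theorem}

In Example~\ref{ex:tree}, some vertices are adjacent to an entire part. We prove the stronger statement that the exact degree bound is needed only at vertices which nearly have this property.

\begin{theorem}[See Section~\ref{sec:main}]\label{thm:general}
For every $\delta>0$ there exist $\eps>0$ and $r\geq1$ such that the following holds for all $d\geq1$. Let $G$ be a graph whose vertex set is partitioned into parts of size $d$, and suppose that
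\begin{itemize}
\item[(i)] every vertex has degree at most $(1+\eps)d$, and
\item[(ii)] every vertex with more than $(1-\delta)d$ neighbours in a single part has degree at most $d$.
\end{itemize}
Then $G$ has an $r$-independent transversal.
\end{theorem}

Theorem~\ref{thm:main} follows by shrinking each part to size $d$ and using Example~\ref{ex:tree}. Condition (ii) cannot be omitted, as Example~\ref{ex:tree} with $d+1$ in place of $d$ shows. For comparison, Loh and Sudakov \cite{LS} found independent transversals with parts of size $(1+o(1))d$ when every vertex has only $o(d)$ neighbours in each part.

Our constant $r_0$ is very large, and the range $2\leq r<r_0$ remains open. For $r=2$ we improve Theorem~\ref{thm:HST} by a vanishing theorem of Meshulam's type. Let $\Gamma_0^*(G)$ be the fractional strong domination number, and put $c=(1+\sqrt3)/2<1.367$.

\begin{theorem}[See Theorem~\ref{thm:lap} and Corollary~\ref{cor:two}]\label{thm:two}
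Let $G$ be a graph.
\begin{itemize}
\item[(i)] If $\Gamma_0^*(G)>ck$, then $\tilde H_{k-1}(\ind_2(G);\R)=0$.
\item[(ii)] For every $d\geq1$, we have $p(d,2)\leq\lceil cd\rceil$.
\end{itemize}
\end{theorem}

Section~\ref{sec:prel} fixes notation and states two tools. In Section~\ref{sec:main} we prove Theorem~\ref{thm:general} by a probabilistic argument. Section~\ref{sec:two}, which is independent of it, contains the proof of Theorem~\ref{thm:two}.

\section{Preliminaries}\label{sec:prel}

All graphs are finite and simple. We write $u\sim v$ for adjacency, $N(v)$ for the set of neighbours of $v$, and $N(S)=\bigcup_{v\in S}N(v)$. For $a:V(G)\to\R$, let $a(S)=\sum_{v\in S}a(v)$.

\begin{definition}
The {\it fractional strong domination number} $\Gamma_0^*(G)$ is the infimum of $f(V(G))$ over all $f\geq0$ with $f(N(v))\geq1$ for every $v$. By linear programming duality, it is also the supremum of $a(V(G))$ over all $a\geq0$ with $a(N(v))\leq1$ for every $v$.
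\end{definition}

The following is the homological form of the Hall-type theorem of Aharoni and Haxell \cite{AH}.

\begin{theorem}\cite{M01,M03}\label{thm:hall}
Let $Z$ be a simplicial complex whose vertex set is partitioned into $V_1,\dots,V_m$. Suppose that for every nonempty $I\subseteq\{1,\dots,m\}$, the subcomplex induced on $\bigcup_{i\in I}V_i$ has zero reduced real homology in all dimensions from $-1$ to $|I|-2$. Then some face of $Z$ is a transversal.
\end{theorem}

We also use a form of the Lov\'asz Local Lemma \cite{EL} in which each variable may cover the bad events in its own way, in the spirit of \cite{Ber}. Fix a finite set of independent random variables. Every event $F$ below comes with a {\it scope} $\sco(F)$, a nonempty set of variables that determines it.

\begin{lemma}\label{lem:lll}
Let $\mathcal B$ be a finite family of events and let $0<\kappa\leq1$. Suppose that for each variable $\omega$ there is a finite family $\mathcal F_\omega$ of events whose union contains every $E\in\mathcal B$ with $\omega\in\sco(E)$, and such that
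$$\sum_{F\in\mathcal F_\omega}\P(F)(1+\kappa)^{|\sco(F)|}\leq\kappa/2.$$
Then with positive probability no member of $\mathcal B$ occurs.
\end{lemma}

\begin{proof}
For a set $S$ of variables, let $Z(S)$ be the probability that no $E\in\mathcal B$ with $\sco(E)\subseteq S$ occurs. We show by induction on $|S|$ that $Z(S')\leq(1+\kappa)Z(S)$ whenever $\omega\in S$ and $S'=S\setminus\{\omega\}$. By independence and the induction hypothesis,
$$Z(S')-Z(S)\leq\sum_{F\in\mathcal F_\omega}\P(F)\,Z(S'\setminus\sco(F))\leq Z(S')\sum_{F\in\mathcal F_\omega}\P(F)(1+\kappa)^{|\sco(F)|}\leq\frac\kappa2Z(S').$$
Since $(1-\kappa/2)(1+\kappa)\geq1$, the step is complete. The lemma follows from $Z(\emptyset)=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:general}}\label{sec:main}

In a random transversal $X$, a vertex has about one neighbour on average, so $X$ behaves like critical percolation. We cut its long paths by replacing some of its vertices with vertices that have at most one neighbour in $X$. Such replacements never merge components. (That a small local modification can destroy criticality is familiar from percolation theory \cite{AG}.) If a path has many steps that are not forced by a vertex covering almost a whole part, then uniformly random replacements work. Along the other paths, suitable replacements may form a vanishing fraction of a part, and we must aim for them.

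Decreasing $\delta$ weakens the hypothesis, so we assume throughout that $\delta$ is sufficiently small. All constants in $O(\cdot)$ are absolute. Put
\begin{gather*}
\eps=\delta^3,\qquad \kappa=\delta^{2.5},\qquad t=\delta^{1.1},\qquad \lambda=t/4,\\
M=\lceil\log^2\delta\rceil,\qquad L=10M+4,\qquad K=\lceil1/\delta\rceil,\qquad \ell=\lceil\delta^{-3}\rceil.
\end{gather*}
We prove the theorem with $r=(K+2)K^{2\ell}$. We may delete all edges inside parts. Let $B(v)$ be the part containing $v$. The {\it weight} of a vertex set $S$ is $a(S)=|S|/d$, and the weight of a set of $k$-tuples is its cardinality divided by $d^k$.

A vertex $v$ is {\it heavy} if it has more than $(1-\delta)d$ neighbours in some part. This part is unique, and we denote it by $B^+(v)$. For heavy $v$, let
$$\esc(v)=B^+(v)\setminus N(v),\qquad e(v)=a(\esc(v)),\qquad N^-(v)=N(v)\setminus B^+(v).$$
By hypothesis (ii),
\begin{equation}\label{eq:key}
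a(N^-(v))\leq e(v)<\delta.
\end{equation}
Counting the edges at a part $B$ also gives
\begin{equation}\label{eq:in}
a(\{v\text{ heavy}:B^+(v)=B\})\leq(1+\eps)/(1-\delta)\leq2.
\end{equation}

\begin{definition}
A {\it chain} is a sequence $(x_1,\dots,x_k)$ of heavy vertices such that $x_{i+1}\in N(x_i)\cap B^+(x_i)$ for $i<k$ and the parts $B(x_1),\dots,B(x_k),B^+(x_k)$ are distinct.
\end{definition}

Consecutive vertices of a chain form a chain. Given $x_i$, the possible choices of $x_{i+1}$ have weight at most $1$; we call this a {\it forward} step. Since $x_{i-1}\in N^-(x_i)$, the possible choices of $x_{i-1}$ have weight at most $e(x_i)<\delta$; we call this a {\it backward} step.

For each part $B$ independently, we make the following choices.
\begin{itemize}
\item $X_B$ is a uniformly random vertex of $B$. If $X_B$ is heavy and $\esc(X_B)\neq\emptyset$, then $W_B$ is a uniformly random vertex of $\esc(X_B)$. Otherwise $W_B=\bot$.
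\item $C_B\in\{0,1\}$ is an independent fair coin.
\item Independently, $Y_B$ is a uniformly random vertex of $B$ with probability $t$, and otherwise $Y_B=\bot$.
\end{itemize}
The variables for Lemma~\ref{lem:lll} are the triples $\xi_B=(X_B,W_B,C_B)$ and the $Y_B$. Let $X$ be the transversal formed by the $X_B$. We call the $X_B$ and the $Y_B$ {\it samples}, and say that a sample is adjacent to $w$ if its value is a neighbour of $w$. Distinct samples are independent. The expected number of samples adjacent to a given vertex is at most $(1+\eps)(1+t)\leq2$.

\begin{definition}
A {\it witness} for a vertex $w$ is a set consisting either of two $X$-samples adjacent to $w$ or of one $Y$-sample adjacent to $w$.
\end{definition}

For a fixed vertex $w$, the expected number of witnesses is at most
\begin{equation}\label{eq:wit}
(1+\eps)^2/2+(1+\eps)t\leq2/3.
\end{equation}

\begin{definition}
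A {\it tail} is a chain $(x_1,\dots,x_5)$ contained in $X$. Its {\it escape} is the vertex $W_{B(x_5)}$, which exists by \eqref{eq:key}. Its two {\it tips} are $x_5$ and its escape. The tail is {\it lit} if the coins of $B(x_1),\dots,B(x_5)$ are $0,0,0,0,1$, in this order.
\end{definition}

\begin{lemma}\label{lem:tip}
For each vertex $y$, the expected number of tails having $y$ as a tip is at most $3\delta^3/d$.
\end{lemma}

\begin{proof}
Four backward steps show that the tails with $x_5=y$ contribute at most $\delta^4/d$. The tails with escape $y$ contribute at most
$$\sum_{v:\ y\in\esc(v)}\frac1d\cdot\frac1{d\,e(v)}\cdot e(v)\delta^3\leq\frac{2\delta^3}{d},$$
where $v$ stands for $x_5$ and we used \eqref{eq:in}.
\end{proof}

The next lemma shows that an escape is rarely adjacent to the nearby vertices of its chain. A {\it window} is a chain $Q=(y_1,\dots,y_{10})$. Put $j=5$ if $e(y_5)\geq e(y_6)$, and $j=6$ otherwise. Then
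\begin{equation}\label{eq:j}
e(y_j)\geq\min\{e(y_{j-1}),e(y_{j+1})\}>0.
\end{equation}
If $Q\subseteq X$, we call $(y_{j-4},\dots,y_j)$ the {\it main tail} of $Q$. Its escape lies in $B(y_{j+1})$. Let $q(Q)$ be the fraction of the vertices of $\esc(y_j)$ that have a neighbour in $Q$.

\begin{lemma}\label{lem:window}
For each part $B$, we have $\sum_Qd^{-10}q(Q)\leq40\delta$, where $Q$ ranges over the windows with $y_1\in B$.
\end{lemma}

\begin{proof}
Fix $j\in\{5,6\}$ and $1\leq i\leq10$. Let $S$ be the sum of $d^{-11}/e(y_j)$ over the pairs $(Q,w)$ such that $Q$ starts in $B$ and has this value of $j$, and $w\in\esc(y_j)\cap N(y_i)$. It suffices to prove that $S\leq2\delta$. If $i\in\{j,j+1\}$, then $S=0$. In the other cases we choose the eleven vertices in a suitable order. Each time we begin with $y_1\in B$, and we finish by choosing any remaining vertices by forward steps.

{\bf Case 1.} $i\leq j-2$. Choose $y_2,\dots,y_i$ forward. Since $B^+(y_j)\neq B^+(y_i)$, the vertex $w$ lies in $N^-(y_i)$, which has weight at most $\delta$. Next choose $y_j$ with $B^+(y_j)=B(w)$, with weight at most $2$ by \eqref{eq:in}. Then choose $y_{j-1},\dots,y_{i+1}$ backward, with weight at most $e(y_j)$. Hence $S\leq2\delta$.

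{\bf Case 2.} $i=j-1$. Choose $y_2,\dots,y_{j-1}$ forward, then $w\in N^-(y_{j-1})$ with weight at most $e(y_{j-1})$, and then $y_{j+1}\in B(w)$ with weight at most $1$. Next choose $y_j$ backward from $y_{j+1}$. By \eqref{eq:j}, this step and the factor $1/e(y_j)$ together contribute at most
$$\frac{e(y_{j+1})}{\min\{e(y_{j-1}),e(y_{j+1})\}}\leq\frac\delta{e(y_{j-1})}.$$
Hence $S\leq\delta$.

{\bf Case 3.} $i\geq j+2$. Choose $y_2,\dots,y_j$ forward, then $w\in\esc(y_j)$ with weight $e(y_j)$, and then $y_i\in N(w)$ with weight at most $2$. Then choose $y_{i-1},\dots,y_{j+1}$ backward, with weight at most $\delta$. Hence $S\leq2\delta$.
\end{proof}

We now turn to paths without long chains. A sequence $P=(v_1,\dots,v_\ell)$ is {\it admissible} if it is an induced path with vertices in distinct parts, and no $L$ consecutive vertices of it form a chain. Let
$$U(P)=a\Big(\bigcup_{i=1}^\ell B(v_i)\setminus N(P)\Big).$$
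Most admissible paths fail to dominate a positive fraction of their own parts, in the following sense.

\begin{lemma}\label{lem:potential}
For each part $B_0$, the admissible paths $P$ starting in $B_0$ satisfy
$$\sum_Pd^{-\ell}\exp(-\lambda U(P))\leq\exp\Big(-\frac{\lambda\delta\ell}{4L}+(2\eps+5\lambda^2)\ell\Big).$$
\end{lemma}

\begin{proof}
Let $\psi(f)=(f+f^2)/2$. For $0\leq f\leq f'\leq1$ and $\Delta=f'-f$,
\begin{equation}\label{eq:psi}
\psi(f')-\psi(f)-\Delta\psi(f')=\frac\Delta2\big(1-\Delta+f'(1-f')\big)\geq\frac{\Delta(1-\Delta)}2.
\end{equation}
Consider an initial segment $(v_1,\dots,v_j)$ of an admissible path, and let $B$ range over the parts that it does not meet. Define
$$f_B=a(B\cap N(\{v_1,\dots,v_{j-1}\})),\qquad f'_B=a(B\cap N(\{v_1,\dots,v_j\})),\qquad \Delta_B=f'_B-f_B,$$
and put
$$\Psi_j=\sum_B\psi(f_B),\qquad n=\sum_B\Delta_B\leq1+\eps,\qquad I=\sum_B\big(\psi(f'_B)-\psi(f_B)\big)\in[0,3n/2].$$
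Since the path is induced, the choices of $v_{j+1}$ in $B$ have weight at most $\Delta_B$. Each of them gives $\Psi_{j+1}=\Psi_j+I-\psi(f'_B)$. Let
$$D_B=I-\psi(f'_B)-(1-\Delta_B)/2.$$
Then $|D_B|\leq2$, and \eqref{eq:psi} gives $\sum_B\Delta_BD_B\geq nI-I$. As $\lambda I\leq1$,
$$\sum_B\Delta_B\exp(-\lambda D_B)\leq n+\lambda(1-n)I+4\lambda^2n\leq1+\eps+5\lambda^2.$$
Write $\Delta_j$ for the value of $\Delta_{B(v_{j+1})}$ at step $j$. Iterating the last inequality and using $\Psi_1=0$, we get
\begin{equation}\label{eq:mart}
\sum_Pd^{-\ell}\exp\Big(-\lambda\Psi_\ell+\frac\lambda2\sum_{j<\ell}(1-\Delta_j)\Big)\leq\exp\big((\eps+5\lambda^2)\ell\big).
\end{equation}

If $\Delta_j>1-\delta$, then $v_j$ is heavy and $B^+(v_j)=B(v_{j+1})$. By admissibility, this cannot hold for $L$ consecutive values of $j$. Therefore $\sum_{j<\ell}(1-\Delta_j)\geq\delta\ell/(2L)$. Finally, $N(P)$ has weight at most $(1+\eps)\ell$, and since $\psi(f)\leq f$, at least $\Psi_\ell$ of this weight lies outside the parts meeting $P$. So $U(P)\geq\Psi_\ell-\eps\ell$, and the lemma follows from \eqref{eq:mart}.
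\end{proof}

We say that a path is {\it uncut} if, for each part $B$ meeting it, either $Y_B=\bot$ or the vertex $Y_B$ has a witness. A {\it specification} assigns values to some samples. We identify it with the event that they take these values.

\begin{lemma}\label{lem:cut}
Let $P$ be admissible. Let $\rho$ be a specification that assigns the vertices of $P$ to the $X$-samples of their parts, and assigns at most two further samples. The event that $\rho$ holds and $P$ is uncut is covered by specifications, each assigning at most $4\ell+2$ samples, of total probability at most
$$\P(\rho)\exp\big(-\lambda U(P)+3\lambda t\ell+6\lambda\big).$$
\end{lemma}

\begin{proof}
Let $\sigma$ be a specification extending $\rho$. Call a part $B$ meeting $P$ {\it open} if $\sigma$ does not assign $Y_B$. Call a vertex {\it exposed} if it is adjacent to a value assigned by $\sigma$. Let $k$ be the number of open parts, and let $U_\sigma$ be the weight of the unexposed vertices in open parts. Assigning an $X$-sample decreases $U_\sigma$ by at most $2$, and assigning a $Y$-sample decreases it by at most $3$. In particular, $U_\rho\geq U(P)-6$.

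It now suffices to show that the event that $\sigma$ holds and $P$ is uncut is covered by extensions of $\sigma$, each assigning at most $3k$ new samples, of total probability at most $\P(\sigma)\exp(-\lambda U_\sigma+3\lambda tk)$. We use induction on $k$. For $k=0$, take $\sigma$ itself. Otherwise, pick an open part $B$, let $u$ be the weight of its unexposed vertices, and extend $\sigma$ in the following ways.
\begin{itemize}
\item Assign $Y_B=\bot$. This has probability $1-t$ and decreases $U_\sigma$ by $u$.
\item Assign an exposed vertex to $Y_B$. These choices have total probability $t(1-u)$, and each decreases $U_\sigma$ by at most $u+2$.
\item Assign an unexposed vertex $w$ to $Y_B$, and assign a witness for $w$. Since $w$ is unexposed, the witness consists of samples that are not yet assigned. By \eqref{eq:wit}, these choices have total probability at most $2tu/3$. Each decreases $U_\sigma$ by at most $u+6$.
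\end{itemize}
These extensions cover the event. Each assigns at most three new samples and decreases $k$. The induction step follows from
\begin{align*}
\exp(\lambda u)\Big(1-t+t(1-u)\exp(2\lambda)+\tfrac23tu\exp(6\lambda)\Big)&\leq\exp(\lambda u)\big(1+3\lambda t-tu/4\big)\\
&\leq\exp(3\lambda t),
\end{align*}
where we used $\lambda=t/4$.
\end{proof}

We shall avoid the following four kinds of {\it bad configurations}.
\begin{itemize}
\item[(B1)] An $X$-sample together with $K$ samples adjacent to it.
\item[(B2)] Two disjoint tails and a tip of each, where the two tips are adjacent, or are both adjacent to a sample that is not an $X$-sample of either tail.
\item[(B3)] A chain in $X$ made of $M$ consecutive windows, each of which {\it fails} in one of three ways: its main tail is not lit; or the escape of its main tail has a neighbour in the window; or its main tail is lit and a witness for the escape is given. The given witnesses must be pairwise disjoint and contain no $X$-sample of the chain.
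\item[(B4)] An uncut induced path in $G[X]$ on $2\ell$ vertices that contains no chain on $L$ vertices in either direction, together with a witness for each $Y_B\neq\bot$ with $B$ meeting the path.
\end{itemize}
Each potential configuration, with all its samples and vertices named, defines an event. Its scope consists of the variables $\xi_B$ and $Y_B$ that it mentions.

\begin{lemma}\label{lem:avoid}
With positive probability there is no bad configuration.
\end{lemma}

\begin{proof}
Fix a variable $\omega$. The {\it cost} of a family of events is the sum of $\P(F)(1+\kappa)^{|\sco(F)|}$ over its members. For each kind, we cover the configurations whose scope contains $\omega$ by a family of cost $O(\delta^3)$. Since $\kappa=\delta^{2.5}$, Lemma~\ref{lem:lll} then applies. For the first three kinds, all scopes have size $O(1/\delta)$, so it is enough to bound the sum of the probabilities.

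{\bf (B1).} We use the configurations themselves. Whether $\omega$ belongs to the centre or to one of its neighbours, their total probability is at most $2^K/(K-1)!$.

{\bf (B2).} Again we use the configurations themselves. Disjoint tails involve disjoint sets of variables, so the probabilities factor. Suppose that $\omega$ belongs to one of the tails. By forward and backward steps, the expected number of tails through the part of $\omega$ is at most $5$. From a tip of such a tail, we reach the other tip directly or through one adjacent sample. By Lemma~\ref{lem:tip}, the total is $O(\delta^3)$. If $\omega$ belongs to the sample adjacent to both tips, the same lemma gives $O(\delta^6)$.

{\bf (B3).} If $\omega$ belongs to a witness, then its sample is adjacent to a tip of a tail that does not involve $\omega$. These events have total probability $O(\delta^3)$ by Lemma~\ref{lem:tip}. If $\omega=\xi_B$ and $X_B$ is a vertex of the chain other than the first four, then $X_B$ is the last vertex of a tail, and the same bound holds.

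Suppose that $\omega=\xi_B$ and $X_B$ is one of the first four vertices. We retain only the chain from $X_B$ onwards and the failures of the last $M-1$ windows. The remainder of the first window has weight at most $1$ for each of the four positions. Given that a window $Q$ lies in $X$, its ways of failing have total probability at most
$$\frac{31}{32}+q(Q)+\frac1{32}\cdot\frac23=\frac{95}{96}+q(Q),$$
by \eqref{eq:wit}. Different windows and their witnesses involve disjoint sets of variables, and each window determines the part in which the next one starts. By Lemma~\ref{lem:window}, the total probability is at most
$$4\Big(\frac{95}{96}+40\delta\Big)^{M-1}\leq4\cdot0.99^{M-1}=O(\delta^3).$$

{\bf (B4).} Every vertex of the path is the first vertex of an admissible uncut subpath. If $\omega$ belongs to a part meeting the path, we apply Lemma~\ref{lem:cut}, with no further samples, to all admissible paths starting in that part. Otherwise the sample $z$ of $\omega$ belongs to a witness for some $Y_B$, where $B$ meets the path. We then sum over the value of $z$ and over the value $w\in N(z)$ of $Y_{B(w)}$, with total probability at most $(1+\eps)t\leq1$. We apply Lemma~\ref{lem:cut}, with these two further samples, to the admissible paths that start in $B(w)$ and avoid the part of $z$. By Lemma~\ref{lem:potential}, the cost of the resulting family is at most
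$$2\exp\Big(-\frac{\lambda\delta\ell}{4L}+(2\eps+5\lambda^2+3\lambda t)\ell+6\lambda+\kappa(4\ell+2)\Big).$$
Here $\lambda\delta/(4L)=\delta^{2.1}/(16L)$ with $L=O(\log^2\delta)$, and the positive terms in the exponent add up to $O(\delta^{2.2}\ell)$. So the cost is at most $2\exp(-\delta^{2.15}\ell)=O(\delta^3)$.
\end{proof}

It remains to turn an outcome without bad configurations into a transversal.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix an outcome given by Lemma~\ref{lem:avoid}. A {\it candidate} is a vertex that is the value of some $Y_B$ or the escape of a lit tail. A candidate is {\it accepted} if it has no witness. Thus an accepted candidate has at most one neighbour in $X$ and is adjacent to no $Y$-sample.

\begin{claim}\label{cl:one}
The accepted candidates form an independent set, and each vertex of $X$ is adjacent to at most $K+1$ of them.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:one}]
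In a chain contained in $X$, the successor of $x$ can only be $X_{B^+(x)}$. Hence, if two tails with different last vertices meet, the last vertex of one is a non-final vertex of the other. The coins forbid this when both tails are lit. So lit tails with different escapes are disjoint.

By the absence of (B2), two such escapes are not adjacent. Together with the definition of acceptance, this proves independence. A vertex $x\in X$ is adjacent to at most two escapes of lit tails, since among three disjoint tails two avoid $x$ and would give (B2). By the absence of (B1), it is adjacent to at most $K-1$ of the $Y$-samples.
\end{proof}

\begin{claim}\label{cl:two}
Every chain in $X$ on $L$ vertices meets a part that contains an accepted candidate.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:two}]
Suppose not. Set aside the first four vertices, and divide the others into $M$ windows. Consider a window whose main tail $T$ is lit and whose escape $w$ has no neighbour in the window. Then $w$ is a candidate in a part meeting the chain. It is not accepted, so we can choose a witness for it.

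This witness contains no vertex $y$ of another window. Indeed, $y$ and its four predecessors form a tail $T'$. Since $T$ lies within the first six positions of its window, $T'$ is disjoint from $T$, and $w\sim y$ would give (B2). The witnesses chosen for two different windows are disjoint, since a common sample would also give (B2). We have therefore found a configuration (B3), a contradiction.
\end{proof}

Choose an accepted candidate from each part that contains one, and choose $X_B$ from every other part $B$. Let $X'$ be the set of vertices chosen in the second way.

Suppose that $G[X']$ has an induced path on $2\ell$ vertices. Its parts contain no accepted candidate, so it is uncut. By Claim~\ref{cl:two}, it contains no chain on $L$ vertices in either direction. This gives (B4), which is impossible. So the components of $G[X']$ have diameter less than $2\ell$. By the absence of (B1), they have maximum degree less than $K$, and hence at most $K^{2\ell}$ vertices. By Claim~\ref{cl:one}, each of the other chosen vertices is isolated in the transversal or is a leaf attached to $X'$, and each vertex of $X'$ receives at most $K+1$ such leaves. The transversal is therefore $r$-independent for $r=(K+2)K^{2\ell}$.
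\end{proof}

\section{$2$-independence complexes}\label{sec:two}

Aharoni, Berger and Meshulam \cite{ABM} applied Garland's method \cite{Gar} to the Laplacians of $\ind_1(G)$; see also \cite{Lew} for vertex-weighted Laplacians. We follow this approach for $\ind_2(G)$, adding a weight for each edge of $G$ that a face contains. Recall that $c=(1+\sqrt3)/2$.

\begin{theorem}\label{thm:lap}
Let $k\geq0$. If $\Gamma_0^*(G)>ck$, then $\tilde H_{k-1}(\ind_2(G);\R)=0$.
\end{theorem}

\begin{proof}
Choose $a:V(G)\to\R$ with $a(V(G))>ck$ and $a(N(v))\leq1$ for all $v$. After a small perturbation, we may assume that $a>0$. Put $s=(3-\sqrt3)/4$ and $\alpha=c-1$, so that
\begin{equation}\label{eq:const}
2s-1=-\alpha=1-c,\qquad 2s/\alpha=2c-1.
\end{equation}
Give each face $\sigma$ the weight $w(\sigma)=s^{|E(G[\sigma])|}\prod_{v\in\sigma}a(v)$. Let $\deg_\sigma(x)=|N(x)\cap\sigma|$, and abbreviate $\sigma\cup\{x\}$ and $\sigma\setminus\{x\}$ to $\sigma+x$ and $\sigma-x$. For a face $\tau$ and $x\notin\tau$, put
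$$g(\tau,x)=\begin{cases}a(x)s^{\deg_\tau(x)}=w(\tau+x)/w(\tau)&\text{if $\tau+x$ is a face,}\\0&\text{otherwise.}\end{cases}$$
If $\tau+x$ is a face, then either $x$ is {\it free}, meaning that $\deg_\tau(x)=0$, or $x$ is {\it attached} to an isolated vertex of $G[\tau]$, which is its only neighbour in $\tau$.

Order the vertices, and let $[\tau,x]=(-1)^{|\{y\in\tau:y<x\}|}$. After rescaling the basis of the augmented chain complex, the boundary map $\partial$ has the entry $[\tau,x]\sqrt{g(\tau,x)}$ in position $(\tau,\tau+x)$. The group $\tilde H_{k-1}(\ind_2(G);\R)$ is isomorphic to the kernel of $\mathcal L=\partial^{T}\partial+\partial\partial^{T}$ on the span of the $k$-element faces. The diagonal entries of $\mathcal L$ are
\begin{equation}\label{eq:diag}
\mathcal L(\sigma,\sigma)=\sum_{u\in\sigma}g(\sigma-u,u)+\sum_{x\notin\sigma}g(\sigma,x).
\end{equation}
The only other entries that can be nonzero occur for distinct faces $\sigma=\tau+u$ and $\sigma'=\tau+x$, where
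$$\mathcal L(\sigma,\sigma')=[\tau,u][\tau,x]\Big(\sqrt{g(\tau,u)g(\tau,x)}-\sqrt{g(\sigma,x)g(\sigma',u)}\Big).$$

Let $\varphi$ be a real function on the $k$-element faces. We estimate $\varphi^T\mathcal L\varphi$. For a fixed $\tau$, consider the vertices $u$ attached to one vertex of $\tau$. The entries between the faces $\tau+u$, together with the terms $g(\tau,u)$ of \eqref{eq:diag}, contribute
$$s\Big(\sum_u[\tau,u]\sqrt{a(u)}\,\varphi(\tau+u)\Big)^2\geq0.$$
We discard these contributions. Any remaining off-diagonal entry vanishes unless $u\sim x$. If $u\sim x$, its absolute value is $\sqrt{a(u)a(x)}$ times $1-s$, $\sqrt s$ or $s$, according as none, one or both of $u,x$ are attached. By the inequality of arithmetic and geometric means,
$$2|\mathcal L(\sigma,\sigma')\varphi(\sigma)\varphi(\sigma')|\leq\beta\,a(x)\varphi(\sigma)^2+\beta'a(u)\varphi(\sigma')^2,$$
where
$$(\beta,\beta')=\begin{cases}(1-s,\,1-s)&\text{if $u$ and $x$ are free,}\\(\alpha,\,s/\alpha)&\text{if $u$ is attached and $x$ is free,}\\(s,\,s)&\text{if $u$ and $x$ are attached.}\end{cases}$$
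We charge $\beta$ to the pair $(\sigma,x)$ and $\beta'$ to the pair $(\sigma',u)$. This gives
$$\varphi^T\mathcal L\varphi\geq\sum_\sigma\varphi(\sigma)^2\sum_{x\in V(G)}a(x)b(\sigma,x),$$
where $b(\sigma,x)$ is the coefficient of $a(x)$ that remains in \eqref{eq:diag}, minus the charges to $(\sigma,x)$.

\begin{claim}\label{cl:three}
For all $\sigma$ and $x$, we have $b(\sigma,x)\geq1-c\deg_\sigma(x)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:three}]
If $\deg_\sigma(x)=0$, then $b(\sigma,x)=1$, whether or not $x\in\sigma$. If $x\in\sigma$ has a neighbour in $\sigma$, then $b(\sigma,x)=0$. Now let $x\notin\sigma$. Each charge to $(\sigma,x)$ comes from a neighbour $u\in\sigma$ of $x$ for which $\sigma-u+x$ is a face. In particular, there is no charge if $\deg_\sigma(x)\geq3$.

Suppose that $x$ has exactly one neighbour $u$ in $\sigma$. If $u$ is isolated in $G[\sigma]$, then $b(\sigma,x)=s-(1-s)$. Otherwise $b(\sigma,x)=-\alpha$. Both values equal $1-c$ by \eqref{eq:const}. If $\deg_\sigma(x)=2$, there are at most two charges. In each of them $x$ is attached, so the charge is $s$ or $s/\alpha$. Hence $b(\sigma,x)\geq-2s/\alpha=1-2c$.
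\end{proof}

Since $\sum_xa(x)\deg_\sigma(x)=\sum_{u\in\sigma}a(N(u))\leq k$, Claim~\ref{cl:three} gives $\varphi^T\mathcal L\varphi\geq(a(V(G))-ck)\|\varphi\|^2$. Thus $\mathcal L$ is positive definite.
\end{proof}

\begin{cor}\label{cor:two}
For every $d\geq1$, we have $p(d,2)\leq\lceil cd\rceil$.
\end{cor}

\begin{proof}
Let $G$ have maximum degree at most $d$ and parts of size at least $cd$. If $H$ is the subgraph induced on $m\geq1$ of the parts, then the constant function $1/d$ shows that $\Gamma_0^*(H)\geq cm$. By Theorem~\ref{thm:lap}, $\tilde H_{k-1}(\ind_2(H);\R)=0$ for $0\leq k\leq m-1$. Now apply Theorem~\ref{thm:hall} to $\ind_2(G)$.
\end{proof}

The constant in Theorem~\ref{thm:lap} cannot be lowered below $5/4$, because $\Gamma_0^*(C_5)=5/2$ and $\ind_2(C_5)$ is a M\"obius band (compare the constructions in \cite{ST}). This does not give a lower bound for $p(d,2)$, and we do not know whether Theorem~\ref{thm:main} holds with $r_0=2$.

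\end{document}
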